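# Large-order bounds on nonlinear electrodynamics via doubled partition functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sign of the large-order coefficients of nonlinear electrodynamic effective field theories (EFTs). Conzinu and Ueda obtained this sign from the non-negativity of a resummed relative entropy, by an argument that is exact when the coefficients follow a prescribed factorial law at every order. We show that non-negativity does not fix the sign when the law is only asymptotic. We replace it by a stronger property: the product $Z(a+b)Z(a-b)$ of partition functions is a positive semidefinite kernel in the backgrounds $a$ and $b$. We prove this property for interacting lattice scalar QED at any coupling, and for one-loop fermionic QED and the Dirac–Born–Infeld model in a magnetic field. For massive theories with this property, we derive the form of the factorial growth without an ansatz. Its leading part is a non-negative combination of an alternating and a non-alternating sequence, so negative amplitudes and oscillating growth are excluded. For power-law growth $n^\gamma$, convexity extends the sign bound from $\gamma>-1$ to $\gamma\ge-3$.

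## 1 Introduction

Heavy charged matter corrects Maxwell theory by an infinite series in the field strength, the Euler–Heisenberg Lagrangian being the standard example [1]. In a constant magnetic field, the nonlinear part of the Lagrangian has an expansion

$$\mathcal L(B)\sim\sum_{n\ge2}c_nB^{2n},\tag{1.1}$$

and the electric series follows from $B\to iE$. Dispersion relations fix the sign of $c_2$ [2], and subluminal propagation requires convexity of the Lagrangian [3]. Much less is known about $c_n$ at large $n$, where the series carries information on pair creation. Which large-order behaviors can a consistent heavy sector produce?

The usual answer relates $c_n$ to a vacuum decay rate through a Borel dispersion relation [4]. This presupposes the analytic structure of $\mathcal L$ at complex fields. A second approach uses the relative entropy between the theories with and without heavy–light interactions [5]. Conzinu and Ueda [6,7] resummed this quantity and obtained $C>0$ for the two growth laws

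$$c_n=C\,\tau_{\rm pole}^{-2n}\,(2n-\ell)!\,,\qquad c_n=C\,\tau_{\rm pole}^{-2n}\,n^\gamma\quad(\gamma>-1),\tag{1.2}$$

with real $\tau_{\rm pole}^2$. As they point out, their Borel transform is exact if the factorial law holds for every $n\ge2$, and approximate otherwise. In the exact case, $C>0$ is equivalent to $c_2>0$. Already in one-loop QED, however, the law holds only as $n\to\infty$.

This paper strengthens those bounds in three ways.

1. We prove a positivity property of interacting scalar QED that is stronger than non-negativity of the nonlinear action. It holds to all loop orders and in inhomogeneous backgrounds (Theorem 1).
2. We show that in a massive theory this property fixes the true asymptotic sign of factorial growth, whatever the low-order coefficients are. The reality of $\tau_{\rm pole}^2$ becomes a conclusion as well (Theorem 2). This is our main result.
3. We extend the power-law bound to $\gamma\ge-3$. This range includes the Dirac–Born–Infeld (DBI) exponent $-3/2$.

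The proof of Theorem 1 uses Ginibre's duplicate variables [8], which were applied to rotators with phase shifts in Ref. [9] and to Abelian Higgs models in Ref. [10]. For Gaussian sums over lattices, Regev and Stephens-Davidowitz [11] proved the corresponding $2\times2$ inequality and Hessian bound. One estimate below adapts E. A. Bender's analysis of divergent series [12]. To our knowledge, the passage from finite-volume positivity to infinite-volume large-order coefficients is new.

Section 2 explains why non-negativity is insufficient and states our assumptions. Section 3 treats scalar QED, and Section 4 treats one-loop QED and the DBI model. The general bounds are derived in Section 5, and Section 6 summarizes them and their limits. The appendices contain the estimates.

## 2 General framework

We absorb the unit charge into $B$ and measure lengths in a fixed unit, which for a lattice theory is the lattice spacing.

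### 2.1 Non-negativity of the relative entropy

In Refs. [6,7], the relative entropy after wave-function renormalization is $S=\int d^4x\,\mathcal L$. The condition imposed there is therefore $\mathcal L\ge0$, for all magnetic fields and for weak electric fields.

This condition does not control the large orders. To see this, define for $z\ge0$

$$F(z)=\int_0^\infty dt\,e^{-t}t^{-3}\frac{(zt^2)^2}{1+zt^2},\qquad F''(z)=\int_0^\infty dt\,\frac{2t\,e^{-t}}{(1+zt^2)^3},$$

and consider

$$\mathcal L_*=32\,F(z/4)-F(z),\qquad z=B^2.\tag{2.1}$$

Since $F''$ is positive and decreasing, $\partial_z^2\mathcal L_*=2F''(z/4)-F''(z)>0$. Hence $\mathcal L_*$ is non-negative and convex for all $B$. It is the Borel sum of a series with coefficients

$$c_n=(-1)^n(2n-3)!\,\bigl(32\cdot4^{-n}-1\bigr).$$

Because $c_2=1$, it also passes the weak-electric-field test. Nevertheless, its large-order amplitude is $C=-1$. A bound on the asymptotic sign therefore needs more input.

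### 2.2 Formal setup

We place the heavy sector on a Euclidean four-torus of integer side $L$ and volume $V=L^4$. A uniform magnetic field is then quantized, $B\in(2\pi/L^2)\mathbb Z$. Let $Z_L(B)>0$ be the partition function, and let $\mathcal L$ be even and continuous on $|B|\le B_0$. We use three assumptions, with constants independent of $L$, for all large $L$.

- **(A1) Doubling positivity** — The kernel $Z_L(a+b)Z_L(a-b)$, indexed by quantized fields $a$ and $b$, is positive semidefinite.

- **(A2) Exponentially small finite-size effects** — For some $\mu>0$ and all quantized $|B|\le B_0$,
$$\Bigl|\ln Z_L(B)-V\bigl[f_0-\tfrac12\chi B^2+\mathcal L(B)\bigr]\Bigr|\le De^{-\mu L}.$$

- **(A3) Factorial remainder bound** — For all $N\ge2$ and real $|B|\le B_0$,
$$\Bigl|\mathcal L(B)-\sum_{n=2}^{N-1}c_nB^{2n}\Bigr|\le(2N)!\,(GB)^{2N}.$$

By a *massive* theory we mean one that obeys (A2) and (A3). Assumption (A2) is the usual finite-size behavior in the presence of a mass gap [13]. Assumption (A3) is the remainder bound of the Nevanlinna–Sokal theorem [14], imposed on the real axis only. It implies $|c_n|\le(2n)!\,G^{2n}$. We assume neither analyticity in $B$ nor Borel summability.

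Multiplying the kernel in (A1) by a function of $a$ and by the same function of $b$ preserves positivity. Hence

$$\mathcal K_L(a,b)\equiv\frac{Z_L(a+b)Z_L(a-b)Z_L(0)^2}{Z_L(a)^2Z_L(b)^2}=\exp\bigl[V\Delta(a,b)+O(e^{-\mu L})\bigr]\tag{2.2}$$

is positive semidefinite, where

$$\Delta(a,b)=\mathcal L(a+b)+\mathcal L(a-b)-2\mathcal L(a)-2\mathcal L(b).$$

The vacuum energy $f_0$ and the Maxwell term $\chi$ cancel in Eq. (2.2), so their renormalization plays no role.

### 2.3 Relation to the relative entropy

The $2\times2$ minors in (A1) give

$$Z_L(a+b)^2Z_L(a-b)^2\le Z_L(2a)Z_L(2b)Z_L(0)^2.$$

Take logarithms, divide by $V$, and let $L\to\infty$ with $a+b\to x$ and $a-b\to y$. For $|x|+|y|<B_0$ we find

$$\mathcal L(x+y)+\mathcal L(x-y)\ge2\mathcal L(x)+2\mathcal L(y).\tag{2.3}$$

Setting $x=y$ and iterating gives $\mathcal L(B)\ge4^k\mathcal L(2^{-k}B)$. The right-hand side tends to zero, so $\mathcal L\ge0$. Equation (2.3) then shows that $\mathcal L$ is convex.

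The magnetic condition of Refs. [6,7] thus follows from the smallest minors of the kernel. The large orders will be controlled by large minors.

## 3 Interacting scalar QED

### 3.1 Setup and conventions

On a finite lattice with background link field $A$, we consider

$$Z[A]=\int\prod_id\nu_i(r_i)\int d\theta\int d\mathsf g(\xi)\,\exp\sum_\alpha J_\alpha\,r^{k_\alpha}\cos(m_\alpha\!\cdot\theta+p_\alpha\!\cdot\xi+q_\alpha\!\cdot A),\qquad J_\alpha\ge0.\tag{3.1}$$

The $\nu_i$ are positive measures on $[0,\infty)$ with finite moments. The angles $\theta$ are uniform, and $\xi$ is a centered Gaussian vector. The sum over $\alpha$ is finite, $r^{k_\alpha}$ is a monomial in the $r_i$, the vectors $m_\alpha$ and $q_\alpha$ are integer, and $p_\alpha$ is real.

We require $\int\prod_i d\nu_i\,\exp\sum_\alpha J_\alpha r^{k_\alpha}$ to be finite, and to remain so when the couplings with $q_\alpha\neq0$ are increased by any factor. A quartic potential ensures this for hopping terms.

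Scalar QED has the form (3.1). With $\varphi_x=r_xe^{i\theta_x}$, the hopping term is

$$2r_xr_y\cos(\theta_y-\theta_x+e\xi_{xy}+A_{xy}),$$

and the potential, of any shape, is absorbed into $\nu_x$. The field $\xi$ is an optional gauge-fixed dynamical photon. Equation (3.1) also covers compact Abelian gauge fields with the Wilson action, and several scalars with attractive cross couplings. It does not cover repulsive couplings between different scalars.

### 3.2 Positivity of the doubled partition function

**Theorem 1.** *For all complex backgrounds $a$ and $b$,*

$$Z[a+b]\,Z[a-b]=\sum_I\rho_I\,f_I(a)f_I(b),\qquad\rho_I\ge0,\tag{3.2}$$

*where the $f_I$ are entire and are real on real backgrounds. The series converges absolutely and locally uniformly.*

*Proof.* Use variables $(r,\theta,\xi)$ in $Z[a-b]$ and $(r',\theta',\xi')$ in $Z[a+b]$. Substitute

$$\theta=u-v,\quad\theta'=u+v,\qquad\xi=\eta-\zeta,\quad\xi'=\eta+\zeta.$$

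The first map is a surjective homomorphism of tori, so $u$ and $v$ can be taken independent and uniform. The vectors $\eta$ and $\zeta$ are independent Gaussians with half the original covariance. Define

$$U_\alpha=m_\alpha\!\cdot u+p_\alpha\!\cdot\eta+q_\alpha\!\cdot a,\qquad W_\alpha=m_\alpha\!\cdot v+p_\alpha\!\cdot\zeta+q_\alpha\!\cdot b.$$

The sum of the two exponents becomes

$$\sum_\alpha J_\alpha\Bigl[(r^{k_\alpha}+r'^{k_\alpha})\cos U_\alpha\cos W_\alpha+(r^{k_\alpha}-r'^{k_\alpha})\sin U_\alpha\sin W_\alpha\Bigr].$$

We expand the exponential in powers of all these terms. The quantity $|\cos U_\alpha\cos W_\alpha|+|\sin U_\alpha\sin W_\alpha|$ is at most one when $q_\alpha=0$, and is locally bounded in $a,b$ otherwise. The integrability condition therefore gives the stated convergence.

In each term, the angular and Gaussian integrals factorize into a function of $a$ and the same function of $b$. These are $f_I(a)$ and $f_I(b)$. Their coefficient $\rho_I$ is a non-negative multiple of the radial integral of a product of factors $r^k\pm r'^k$.

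Put $s_i=(r_i+r_i')/2$ and $t_i=(r_i-r_i')/2$. Each factor equals $(s+t)^k\pm(s-t)^k$, which is a polynomial in $s,t$ with non-negative coefficients. Finally, $\int d\nu_i(r_i)\,d\nu_i(r_i')\,s_i^{\,j}t_i^{\,l}$ vanishes for odd $l$ by the exchange $r_i\leftrightarrow r_i'$, and is non-negative for even $l$. Hence $\rho_I\ge0$. ∎

On the torus, choose a link field $A^{(1)}$ with flux $2\pi/L^2$, modulo $2\pi$, through each $(1,2)$ plaquette. Then $Z_L(2\pi k/L^2)=Z[kA^{(1)}]$, and Theorem 1 gives (A1) at every coupling.

Appendix C proves (A2) and (A3) for the lattice $|\varphi|^4$ theory with any positive quartic coupling and a sufficiently large bare mass. For that interacting theory, all three assumptions are therefore established.

### 3.3 Non-perturbative analysis

Theorem 1 also constrains inhomogeneous fields of any strength. Let $x$ and $y$ be real backgrounds. Clearly $Z[x]>0$. Expanding Eq. (3.1) in Fourier modes of $A$ gives non-negative coefficients, so $Z[iy]>0$ as well. Charge conjugation makes $Z$ even.

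Let $H[A]$ be the Hessian of $\ln Z$. The nonlinear action, which generalizes $\int d^4x\,\mathcal L$, is

$$\Gamma[A]=\ln Z[A]-\ln Z[0]-\tfrac12A\cdot H[0]A.$$

Fix a real direction $v$, and let $\Psi(s)$ be the vector with components $\sqrt{\rho_I}\,f_I\bigl(\tfrac12(x+iy)+sv\bigr)$. Equation (3.2) gives

$$\|\Psi(s)\|^2=Z[x+(s+\bar s)v]\;Z[iy+(s-\bar s)v].$$

Since $\Psi$ is holomorphic, the Cauchy–Schwarz inequality gives $\partial_s\partial_{\bar s}\ln\|\Psi\|^2\ge0$. At $s=0$ this reads $v\cdot(H[x]-H[iy])v\ge0$. Setting $y=0$ or $x=0$, we obtain

$$H[x]\succeq H[0]\succeq H[iy].\tag{3.3}$$

- **Magnetic model** — Static magnetic fields are real Euclidean backgrounds. By Eq. (3.3), $\Gamma[x]$ is convex. It vanishes with its gradient at $x=0$, so $\Gamma[x]\ge0$.

- **Electric model** — A static electric potential is an imaginary time component of $A$. The Hessian of $y\mapsto\Gamma[iy]$ is $H[0]-H[iy]\succeq0$, so $\Gamma[iy]$ is also convex and non-negative. This concerns equilibrium in a finite volume. It is compatible with the negative strong-field values of Refs. [6,7], which refer to the continuation to a decaying state.

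## 4 One-loop QED and the DBI model

The three examples of Ref. [7] obey our assumptions for a different reason. Suppose that

$$\mathcal L(B)=\int d\varrho(\sigma)\,\bigl(\cos B\sigma-1+\tfrac12B^2\sigma^2\bigr)\tag{4.1}$$

with a positive measure $\varrho$. Then

$$\Delta(a,b)=2\int d\varrho(\sigma)\,(1-\cos a\sigma)(1-\cos b\sigma)$$

is a positive semidefinite kernel. By the Schur product theorem, so is $e^{V\Delta}$. Thus (A1) and (A2) hold with $Z_L=e^{V\mathcal L}$. Each Taylor remainder of Eq. (4.1) is bounded by the first omitted term, so (A3) holds whenever $|c_n|\le(2n)!\,G^{2n}$. This is the case in all three examples.

- **Fermionic QED** — The one-loop Lagrangian is a positive superposition of the functions $x^4/(1+x^2)$, with $x=Bt/(\pi pm^2)$, $t>0$ and $p=1,2,\dots$ [1,7]. The form (4.1) follows from
$$\frac{x^4}{1+x^2}=\int_0^\infty d\sigma\,e^{-\sigma}\bigl(\cos x\sigma-1+\tfrac12x^2\sigma^2\bigr).$$

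- **Scalar QED** — The one-loop Lagrangian is a positive superposition of the functions $x/\sinh x-1+x^2/6$. Here we use
$$\frac{x}{\sinh x}=\frac\pi2\int_0^\infty d\sigma\,\frac{\cos x\sigma}{\cosh^2(\pi\sigma/2)}.$$

- **DBI model** — In suitable units,
$$1-\sqrt{1+B^2}+\tfrac12B^2=\int_0^\infty\frac{ds\,e^{-s}}{2\sqrt\pi\,s^{3/2}}\bigl(e^{-sB^2}-1+sB^2\bigr).$$
The bracket has the form (4.1) with a Gaussian measure of variance $2s$.

Assumptions (A1)–(A3) are preserved when partition functions are multiplied. The bounds below therefore also apply to a massive interacting scalar sector together with finitely many free massive Dirac fermions.

## 5 Large-order bounds in nonlinear electrodynamics

### 5.1 EFT with factorial growth

We compare $c_n$ with a positive reference sequence,

$$g_n=(2n)!\,\tau^{-2n}h_n,\qquad x_n=\frac{c_n}{g_n},\qquad\tau>0,\quad h_n>0,\quad\frac{h_{n+1}}{h_n}\to1.\tag{5.1}$$

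The factor $h_n$ may contain powers of $n$, logarithms or stretched exponentials. We ask only that $x_n$ be bounded.

This does not restrict the coefficients. Whenever $\limsup(|c_n|/(2n)!)^{1/2n}$ is nonzero, $g_n$ can be chosen so that $|x_n|\le1$, with equality infinitely often (Appendix D).

**Theorem 2.** *Assume (A1)–(A3), and let $x_n$ be bounded. Then*

$$\lim_{n\to\infty}(x_{n+2}-x_n)=0,\qquad\liminf_{j\to\infty}\bigl(x_{2j}-|x_{2j+1}|\bigr)\ge0.\tag{5.2}$$

*Equivalently,*

$$c_n=g_n\bigl[\alpha_n+(-1)^n\beta_n+o(1)\bigr],$$

*where $\alpha_n,\beta_n\ge0$ and the increments of both sequences tend to zero.*

**Corollary.** *Suppose that $x_n=\sum_sC_s\zeta_s^{\,n}+o(1)$, with finitely many distinct $\zeta_s$ of modulus one and nonzero complex amplitudes $C_s$. Then every $\zeta_s$ equals $\pm1$ and every $C_s$ is positive. In particular, for any real $\ell$,*

$$c_n\sim C\,\tau_{\rm pole}^{-2n}\,\Gamma(2n-\ell+1)\quad(n\to\infty)\qquad\Longrightarrow\qquad C>0.\tag{5.3}$$

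To deduce the corollary, note that the mean square of $\sum_sC_s(\zeta_s^2-1)\zeta_s^n$ over $n$ is $\sum_s|C_s(\zeta_s^2-1)|^2$. The first limit in Eq. (5.2) makes this zero, so $\zeta_s=\pm1$. The second gives $C_++C_-\ge|C_+-C_-|$, that is, $C_\pm\ge0$.

Equation (5.3) excludes the example (2.1). The corollary also excludes a leading term $\cos(n\phi+\delta)$ with $\phi\notin\pi\mathbb Z$, which would signal complex Borel singularities. It does so even when a larger real term of the same order accompanies it.

The proof examines the coefficients of order $N$ on a torus whose side is proportional to $N$. As a formal series, $\Delta=\sum_nc_n\Delta_n$ with

$$\Delta_n(a,b)=2\sum_{j=1}^{n-1}\binom{2n}{2j}a^{2j}b^{2n-2j}.$$

Let $M_{jk}$ be the coefficient of $a^{2j}b^{2k}$ in the formal series $e^{V\Delta}$. We take $N\to\infty$ through even integers, with

$$L=\kappa N,\qquad|j-N/2|\le\Omega,\quad|k-N/2|\le\Omega,\qquad n=j+k,\tag{5.4}$$

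where $\kappa$ and $\Omega$ are fixed positive integers. Two estimates are needed.

**Lemma 1.** *There is a $\kappa$, independent of $\Omega$, such that for all large $N$ the matrix $(M_{jk})$ differs from a positive semidefinite matrix by entries of size at most $2^{-N}g_N$.*

Flux quantization prevents us from differentiating the kernel (2.2). Appendix A instead recovers its Taylor coefficients by interpolation between quantized fields. The interpolation amplifies errors by a power of $\kappa$ per order, while (A2) supplies a factor $e^{-\mu\kappa}$ per order.

**Lemma 2.** *Let $d_{jk}=2V\binom{2n}{2j}g_n$, and set $x_m=0$ for $m<2$. Then*

$$\frac{M_{jk}}{d_{jk}}=\sum_{q\ge0}\frac{\omega^q}{q!}\,x_{n-2q}+o(1),\qquad\omega=\frac{3}{64}\,c_2\,\kappa^4\tau^4.\tag{5.5}$$

Here $q$ counts insertions of the quartic operator. Each scales as $V/N^4$, which stays finite in four dimensions. Appendix B shows that all other insertions are negligible.

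*Proof of Theorem 2.* Since $x_n$ is bounded, every sequence of even $N\to\infty$ has a subsequence along which $x_{N+p}\to y_p$ for all $p\in\mathbb Z$. It suffices to show that every such limit obeys $y_{p+2}=y_p$ and $y_0\ge|y_1|$. Define the bounded sequence

$$Y_p=\sum_{q\ge0}\frac{\omega^q}{q!}\,y_{p-2q}.\tag{5.6}$$

In the range (5.4),

$$\frac{d_{jk}}{\sqrt{d_{jj}d_{kk}}}=\frac{\bigl((2n)!\bigr)^2}{(4j)!\,(4k)!}\,\frac{h_n}{\sqrt{h_{2j}h_{2k}}}\to1.$$

Also $2^{-N}g_N/d_{jk}\to0$, because $g_N/g_n$ grows at most as a power of $N$. Divide $M_{jk}$ by $\sqrt{d_{jj}d_{kk}}$ and apply the two lemmas. Since $\Omega$ is arbitrary, the Hankel kernel $(Y_{j+k})_{j,k\in\mathbb Z}$ is positive semidefinite.

Its diagonal entries and $2\times2$ minors give $Y_{2j}\ge0$ and

$$Y_{2j}\le\sqrt{Y_{2j-2}Y_{2j+2}}\le\tfrac12\,(Y_{2j-2}+Y_{2j+2}).$$

A bounded convex sequence on $\mathbb Z$ is constant, so $Y_{2j}=Y_0$.

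The quadratic form of the kernel then vanishes on the difference of basis vectors $e_1-e_{-1}$, since $Y_2-2Y_0+Y_{-2}=0$. By positivity, the kernel annihilates this vector, so $Y_{k+1}=Y_{k-1}$ for all $k$. The minor with indices $0$ and $1$ now gives $|Y_1|\le Y_0$.

On bounded sequences, Eq. (5.6) is inverted by $\omega\to-\omega$. Since $Y$ has period two, $y_p=e^{-\omega}Y_p$. Thus $y$ has both required properties. ∎

### 5.2 EFT with power-law growth

Let $z=B^2$ in the magnetic model and $z=-E^2$ in the electric model. Suppose that

$$c_n\sim C\,\tau_{\rm pole}^{-2n}\,n^\gamma,\qquad\tau_{\rm pole}^2\in\mathbb R,\quad C\ne0,$$

and that $\mathcal L$ equals its series for $z$ between $0$ and $\tau_{\rm pole}^2$.

Here convexity is the useful input. In the magnetic model it follows from Eq. (2.3), provided (A2) holds up to the singularity. In either model it also holds for any Gibbs state $\rho_z$ of a Hermitian Hamiltonian that is affine in $z$. Indeed, the relative entropy between two backgrounds is then

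$$S(\rho_z\|\rho_{z'})=\ln Z(z')-\ln Z(z)-(z'-z)\,\partial_z\ln Z(z)\ge0,$$

and the Maxwell term, being linear in $z$, drops out.

**Proposition.** *If $\mathcal L$ is convex on this interval, in the field strength or in $z$, then $C>0$ for $\gamma\ge-3$. For $\gamma<-3$, convexity allows either sign.*

*Proof.* Write $z=\tau_{\rm pole}^2u^2$ with $0<u<1$. The Taylor coefficients of $\partial_u^2\mathcal L$ are asymptotic to $4Cn^{\gamma+2}$. If $C<0$ and $\gamma\ge-3$, they are eventually negative and their sum diverges. Monotone convergence then gives $\partial_u^2\mathcal L\to-\infty$ as $u\to1$, a contradiction. The same argument applies to $\partial_z^2\mathcal L$.

For $\gamma<-3$, the sum $\sum_nn^{\gamma+2}$ converges. The functions $Ku^4\pm\sum_{n\ge3}n^\gamma u^{2n}$ are then convex in both $u$ and $z$ when $K$ is large. ∎

The DBI model has $\gamma=-3/2$ and $C=1/(2\sqrt\pi)$. It lies outside the range $\gamma>-1$ of Eq. (1.2) and inside the range found here.

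## 6 Summary

Non-negativity of the resummed relative entropy fixes the sign of an exact factorial ansatz, but Eq. (2.1) shows that it does not fix the asymptotic sign. Positivity of the doubled partition function does. In a massive theory, it forces the leading factorial growth to be a non-negative combination of an alternating and a non-alternating sequence. We proved this positivity for interacting lattice scalar QED and checked it for the three examples of Ref. [7]. For power-law growth, convexity extends the sign bound to $\gamma\ge-3$ and no further.

The results have three limits.

- We have not proved (A1) for interacting fermions or non-Abelian sectors, so we make no claim about arbitrary UV completions.
- Theorem 1 allows massless photon loops, but (A2) is not expected to hold in their presence. The large-order bound therefore treats the photon as a background, as in Refs. [6,7]. For interacting scalars outside the regime of Appendix C, (A2) and (A3) remain assumptions.
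- Theorem 2 constrains factorial growth when it occurs, and allows both signs of $\tau_{\rm pole}^2$. In Eq. (5.3), Borel summability along the magnetic axis would select $\tau_{\rm pole}^2<0$. Whether (A1)–(A3) alone imply this is open.

## A Interpolation between quantized fields

We prove Lemma 1. Set

$$P=2N,\qquad R_1=\frac1{8GP},\qquad R=\frac{2\pi P}{L^2},\qquad\epsilon=\frac R{R_1}=\frac{64\pi G}{\kappa^2}.$$

Take $\kappa$ large enough that $\epsilon\le\frac12$, and $N$ large enough that $2R\le\min(B_0,1)$ and $N\ge2\Omega$. The interpolation nodes are the quantized fields $a_i=2\pi i/L^2$ with integer $|i|\le P$. They satisfy $|a_i|\le R$.

**Polynomial approximation.** Let $\Delta^{(P)}=\sum_{m=2}^Pc_m\Delta_m$. For complex $|a|,|b|\le R_1$ we have $|\Delta_m|\le(2R_1)^{2m}$. With $|c_m|\le(2mG)^{2m}$, this gives

$$|V\Delta^{(P)}|\le V\sum_{m=2}^P\Bigl(\frac m{2P}\Bigr)^{2m}\le\frac V{P^4}\sum_{m\ge2}m^44^{-m}\le\kappa^4.$$

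Let $T(a,b)$ be the Taylor polynomial of $e^{V\Delta^{(P)}}$ of total degree $2P$. Its coefficient of $a^{2j}b^{2k}$ is $M_{jk}$ whenever $j+k\le P$.

By Cauchy's estimate, each homogeneous component of $e^{V\Delta^{(P)}}$ is bounded by $e^{\kappa^4}$ on the polydisc of radius $R_1$. At the nodes, therefore,

$$\bigl|e^{V\Delta^{(P)}}-T\bigr|\le e^{\kappa^4}\sum_{m>2P}\epsilon^m\le e^{\kappa^4}\epsilon^{2P}.$$

At the same points, (A3) gives

$$|\Delta-\Delta^{(P)}|\le6\,(2P+2)!\,(2GR)^{2P+2}\le6\,\epsilon^{2P}.$$

Combining these bounds with Eq. (2.2), we find for large $N$

$$|\mathcal K_L(a_i,a_{i'})-T(a_i,a_{i'})|\le C_\kappa\bigl(N^4\epsilon^{4N}+e^{-\mu\kappa N}\bigr),\tag{A.1}$$

where $C_\kappa$ does not depend on $N$.

**Extraction of coefficients.** Let $w_{m,i}$ be the coefficient of $a^m$ in the Lagrange polynomial $\prod_{l\ne i}(a-a_l)/(a_i-a_l)$. On $|a|=R$, this polynomial is bounded by $(2P)^{2P}/[(P+i)!\,(P-i)!]$. Hence

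$$\sum_i|w_{m,i}|\le R^{-m}\,\frac{(4P)^{2P}}{(2P)!}\le(2e)^{2P}R^{-m}.\tag{A.2}$$

The weights are real, so the matrix

$$\widetilde M_{jk}=\sum_{i,i'}w_{2j,i}\,w_{2k,i'}\,\mathcal K_L(a_i,a_{i'})$$

is positive semidefinite. Replacing $\mathcal K_L$ by $T$ in this sum gives exactly $M_{jk}$.

We now use Eqs. (A.1) and (A.2), together with $R^{-1}=16GN/\epsilon$, $n\le N+2\Omega$ and $N^{2N}\le(e/2)^{2N}(2N)!$. The result is

$$|\widetilde M_{jk}-M_{jk}|\le C_{\kappa,\Omega}\,N^{4\Omega+4}\,(2N)!\,\Bigl[(Q\epsilon^2)^N+(Q\epsilon^{-2}e^{-\mu\kappa})^N\Bigr],$$

where $Q=(2e)^8(8eG)^2$.

Since $\epsilon\propto\kappa^{-2}$, both $Q\epsilon^2$ and $Q\epsilon^{-2}e^{-\mu\kappa}$ vanish as $\kappa\to\infty$. Fix $\kappa$ so that both are below $1/(4\tau^2)$. Because $h_N=e^{o(N)}$, the error is at most $2^{-N}g_N$ for large $N$. ∎

## B Large orders of the exponentiated kernel

We prove Lemma 2. Expanding the exponential gives

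$$M_{jk}=\sum_{r\ge1}\frac{V^r}{r!}\sum_{\substack{n_1+\dots+n_r=n\\ n_i\ge2}}c_{n_1}\cdots c_{n_r}\;[a^{2j}b^{2k}]\,\Delta_{n_1}\cdots\Delta_{n_r}.\tag{B.1}$$

Coefficient by coefficient, $0\le\Delta_m\le2(a+b)^{2m}$. The last factor in Eq. (B.1) is therefore at most $2^r\binom{2n}{2j}$.

In each term, single out one largest index. Call the other indices $m_1,\dots,m_q$, where $q=r-1$, and let $s=\sum_im_i$. Then $m_i\le n/2$. The at most $r$ positions of the largest index turn $1/r!$ into at most $1/q!$.

Let $|x_m|\le X$. Since $h_{m+1}/h_m\to1$, there is a constant $C_h$ such that

$$h_m\le C_h(5/4)^m,\qquad h_{n-s}/h_n\le C_h(5/4)^s$$

for all indices. We also use

$$\frac{(2n)!}{(2n-2s)!}\ge\Bigl(\frac{2n}e\Bigr)^{2s},\qquad(2m)!\le e\sqrt{2m}\,\Bigl(\frac{2m}e\Bigr)^{2m}.$$

After division by $d_{jk}$, the powers of $\tau$ cancel. The terms with given $(m_1,\dots,m_q)$ are then bounded in total by

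$$\frac{XC_h}{q!}\prod_{i=1}^qu_{m_i},\qquad u_m=2eXC_h\,V\sqrt{2m}\,\Bigl(\frac{25}{16}\Bigr)^m\Bigl(\frac mn\Bigr)^{2m}.\tag{B.2}$$

Since $V=O(n^4)$, the quantity $u_2$ is bounded. For $3\le m\le n/2$ we have $(m/n)^{2m}\le64\,m^6n^{-6}4^{-m}$. As $25/64<1$, it follows that

$$\bar u\equiv\sum_{3\le m\le n/2}u_m=O(Vn^{-6})=O(N^{-2}).$$

All terms with some $m_i\ge3$ thus contribute at most $XC_h\,e^{u_2}(e^{\bar u}-1)=O(N^{-2})$.

In the remaining terms, every $m_i$ equals $2$. Since $\Delta_2=12a^2b^2$, their contribution for fixed $q$ and large $N$ is

$$\frac{(12Vc_2)^q}{q!}\;\frac{\binom{2n-4q}{2j-2q}}{\binom{2n}{2j}}\;\frac{g_{n-2q}}{g_n}\;x_{n-2q}.$$

The ratio of binomials tends to $16^{-q}$, and $g_{n-2q}/g_n\sim(\tau/2N)^{4q}$. This expression therefore equals $\omega^qx_{n-2q}/q!+o(1)$. The bound $XC_hu_2^q/q!$ from Eq. (B.2) allows us to sum over $q$ by dominated convergence, which gives Eq. (5.5). ∎

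## C Cluster expansion for heavy interacting scalars

Consider the four-dimensional lattice action $\sum(|D\varphi|^2+m^2|\varphi|^2+\lambda|\varphi|^4)$ with $\lambda>0$ and a background gauge field. Put $b^2=1/(8+m^2)$. The normalized radial measure is proportional to $r\,e^{-r^2/b^2-\lambda r^4}dr$. The decreasing factor $e^{-\lambda r^4}$ can only lower its moments, so

$$\langle r^d\rangle\le b^d\,\Gamma(1+d/2)\le b^d\sqrt{d!}\,.$$

**Polymer representation.** Expand the hopping terms and integrate over the angles. This gives a sum over non-negative integers $n_l$ on directed links, with the current conserved at each site. Each configuration splits into site-disjoint connected components, called polymers. A polymer $\pi$ has size $|\pi|=\sum_ln_l$ and, apart from its Wilson phase, weight

$$w(\pi)=\prod_l\frac1{n_l!}\prod_x\langle r^{d_x}\rangle.$$

Here $d_x$ is the sum of $n_l$ over the 16 directed links at $x$. The multinomial bound $d_x!\le16^{d_x}\prod_{l\ni x}n_l!$ gives $w(\pi)\le(16b^2)^{|\pi|}$.

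Every polymer is traced by a closed walk, so at most $8^k$ polymers of size $k$ contain a given site. If $256e^2b^2\le1$, then

$$\sum_{\pi\ni x}w(\pi)\,e^{2|\pi|}\le1.\tag{C.1}$$

**Convergence.** We use the Kotecký–Preiss criterion [15] in the following form. Suppose that complex weights $w'$ obey $\sum_{\pi'\cap\pi\ne\emptyset}|w'(\pi')|e^{|\pi'|}\le|\pi|$ for every polymer $\pi$. Then the logarithm of the polymer partition function is an absolutely convergent sum over connected clusters. The clusters containing a given $\pi$ have total absolute weight at most $|w'(\pi)|e^{|\pi|}$.

A polymer visits at most $|\pi|$ sites. By Eq. (C.1), the criterion therefore holds even for $|w'|=w\,e^{|\pi|}$. Let $\Phi(\mathcal C)$ be the weight of a cluster without its phase, and let $|\mathcal C|$ be its total size. On $\mathbb Z^4$ and on the torus,

$$\sum_{\mathcal C\ni x}|\Phi(\mathcal C)|\,e^{|\mathcal C|}\le1.\tag{C.2}$$

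**The two assumptions.** A cluster with $|\mathcal C|<L$ cannot wrap the torus and lifts to $\mathbb Z^4$. Its phase is $e^{iB\sigma(\mathcal C)}$, where the signed projected area obeys $|\sigma(\mathcal C)|\le|\mathcal C|^2$. Summing over translation classes on $\mathbb Z^4$ and pairing opposite orientations, we obtain

$$\ln Z_L(B)=V\Bigl[\text{const}+\sum_{[\mathcal C]}\Phi(\mathcal C)\cos B\sigma(\mathcal C)\Bigr]+O(Ve^{-L}).$$

This is (A2) for any $\mu<1$. By Eq. (C.2), the Taylor remainder at order $B^{2N}$ is at most

$$\frac{B^{2N}}{(2N)!}\sum_{[\mathcal C]}|\Phi(\mathcal C)|\,|\mathcal C|^{4N}\le\frac{(4N)!}{(2N)!}\,B^{2N}\le(2N)!\,(4B)^{2N}.$$

This is (A3) with $G=4$. ∎

## D Choice of the reference sequence

Let $\tau^{-1}=\limsup(|c_n|/(2n)!)^{1/2n}$ be nonzero. It is finite by (A3). Put $l_n=\ln\bigl(|c_n|\tau^{2n}/(2n)!\bigr)$, so that $\limsup l_n/n=0$, and choose a subsequence on which $l_n/n\to0$.

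Let $\phi_n$ be the least concave majorant of the sequence equal to $|l_n|+\sqrt n$ on this subsequence and to zero elsewhere. Let $\psi_n$ be the least concave majorant of $\max(0,l_n+\phi_n)$.

Both sequences are non-negative, concave and $o(n)$, so their increments tend to zero. The sequence $\psi_n$ is unbounded, so it has infinitely many corners, and at each corner it touches the sequence it majorizes. Thus $h_n=e^{\psi_n-\phi_n}$ satisfies Eq. (5.1) and gives $|x_n|\le1$, with equality infinitely often.

## References

[1] W. Heisenberg and H. Euler, Z. Phys. **98** (1936) 714; J. Schwinger, Phys. Rev. **82** (1951) 664; G. V. Dunne, arXiv:hep-th/0406216.

[2] A. Adams, N. Arkani-Hamed, S. Dubovsky, A. Nicolis and R. Rattazzi, JHEP **10** (2006) 014.

[3] A. E. Shabad and V. V. Usov, arXiv:1101.2343; A. E. Shabad, arXiv:2505.06715.

[4] C. M. Bender and T. T. Wu, Phys. Rev. D **7** (1973) 1620; G. V. Dunne and C. Schubert, arXiv:hep-th/9907190; G. V. Dunne and Z. Harris, arXiv:2101.10409.

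[5] Q.-H. Cao and D. Ueda, Phys. Rev. D **108** (2023) 025011; Q.-H. Cao, N. Kan and D. Ueda, JHEP **07** (2023) 111; D. Ueda and K. Tatsumi, JHEP **06** (2025) 105.

[6] P. Conzinu and D. Ueda, *Bounds on nonlinear effective field theories via resurgent relative entropy*, arXiv:2604.24286.

[7] P. Conzinu and D. Ueda, *Bounds on nonlinear electrodynamics via resummed relative entropy*, arXiv:2606.23323.

[8] J. Ginibre, Commun. Math. Phys. **16** (1970) 310.

[9] A. Messager, S. Miracle-Solé and C. Pfister, Commun. Math. Phys. **58** (1978) 19.

[10] D. Brydges, J. Fröhlich and E. Seiler, Ann. Phys. **121** (1979) 227.

[11] O. Regev and N. Stephens-Davidowitz, *An inequality for Gaussians on lattices*, arXiv:1502.04796.

[12] E. A. Bender, J. London Math. Soc. (2) **9** (1975) 451; see also M. Borinsky, Sém. Lothar. Combin. **78B** (2017), Article 28.

[13] M. Lüscher, Commun. Math. Phys. **104** (1986) 177.

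[14] A. D. Sokal, J. Math. Phys. **21** (1980) 261.

[15] R. Kotecký and D. Preiss, Commun. Math. Phys. **103** (1986) 491; S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems*, Cambridge University Press (2017), Theorem 5.4.
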